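\documentclass[conference]{IEEEtran}
\usepackage{times}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cnstr}{Construction}
\newtheorem{xmpl}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\res}[1]{\langle #1\rangle}

\begin{document}

\title{\textbf{MDS Array Codes with Optimal Rebuilding\\
from the Points and Lines of a Grid}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How much of an MDS array code with $r$ parity columns must be read in
order to restore one lost information column? Tamo, Wang and Bruck proved
that a fraction $\frac1r$, the least possible, is enough. Their code has
$m+1$ information columns, $r^m$ rows and optimal update, and for $r=2$ it
is defined over $\F_3$. We give a short, self-contained proof of this
theorem with all of these parameters. The information is placed on the
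axis-parallel lines of a grid and the parities on its points. A lost column
is then rebuilt by reading one hyperplane. The MDS property follows from the
leading term of a polynomial in one variable, which also makes the
coefficients explicit for every $r$. A second choice of coefficients gives
the fields $\F_3$ for $r=2$ and $\F_4$ for $r=3$, with no determinant to
evaluate.
\end{abstract}

\section{Introduction}
A storage system that uses an MDS (maximum distance separable) array code
keeps each column of the array on its own disk. With $r$ parity columns it
survives the loss of any $r$ disks. Usually only one disk is lost, and we
would like to restore it while reading a small fraction of the surviving
data. This fraction is the \emph{rebuilding ratio}. By the cut-set bound
of \cite{Dimakis}, it is at least $1/r$.

Tamo, Wang and Bruck \cite{TWB11} attained this bound for the information
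columns, with the codes now known as zigzag codes \cite{TWB13}. They define
the parities by permutations of the rows and compute the ratio from the
intersections of certain cosets. One column has its own rebuilding rule and
is checked separately. The MDS property comes from the Combinatorial
Nullstellensatz, in an argument written out for general $r$ in
\cite{WTB16}. Separate determinant computations give the field $\F_3$ for
$r=2$ and a field of size linear in the code length for $r=3$. The latter
was reduced to $\F_4$ in \cite{TWB13}.

Similar codes were found independently in \cite{Cadambe}, where the MDS
property for general $r$ rests on the Schwartz--Zippel lemma. The
two-parity zigzag code was described by recursive matrices in
\cite{LiTang}, and explicit coefficients for rows indexed by
$\mathbb{Z}_2^m$ were given in \cite{ZKD}. Ye and Barg \cite{YeBarg} found
two explicit families that have short proofs and repair the parity columns
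as well, but their results do not include the theorem of \cite{TWB11}. The
first family has optimal update, but its repair reads all the surviving
data. The second has ratio $1/r$, but it uses $r^{m+r}$ rows for $m+1$
information columns instead of $r^m$, and optimal update is not claimed for
it. In both, the field grows with the code length.

Our contribution is a simpler proof of the full theorem. The idea is to
stop indexing the elements by rows. An information element is a \emph{line}
of a grid, a parity element is a \emph{point}, and each point stores a
combination of the lines through it. This simplifies the proof in three
ways. 1) Rebuilding reduces to the fact that, of the lines through a point
of a coordinate hyperplane, exactly one leaves the hyperplane. Cosets,
orthogonal permutations and the exceptional column all disappear. 2) The
MDS property for general $r$ needs one parameter and no multivariate
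nonvanishing theorem. 3) The small fields come from a single rule, which is
verified by multiplying the equations in one plane and, for $r=3$, by
subtracting parallel planes.

Some ingredients are borrowed. The parity sets are those of \cite{TWB11} in
new coordinates. Our leading-term argument is a one-variable form of the
choice of a monomial in \cite{WTB16}, and its exponents follow a pattern
known from shift-and-add codes \cite{SungGong}. The use of partial sums of
coordinates to obtain small fields is due to \cite{TWB11,TWB13}. A
different lattice picture, of repair subspaces, appears in \cite{PDC}.

Section \ref{sec:def} states the theorem and proves the lower bound.
Section \ref{sec:code} constructs the code for every $r$, and Section
\ref{sec:field} treats the small fields. Decoding is described in Section
\ref{sec:dec}, and Section \ref{sec:end} closes with some remarks.

\section{Definitions and Problem Statement}\label{sec:def}
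We write $[i,j]=\{i,i+1,\dots,j\}$. Fix $r\ge2$, and let
$\res{u}\in[0,r-1]$ be the residue of an integer $u$ modulo $r$.

A systematic $(k+r,k)$ array code over a finite field $\F$ has $k$
\emph{information columns} and $r$ \emph{parity columns}, each with $p$
elements. The parity elements are linear combinations of the information
elements. The code is \emph{MDS} if any $k$ columns determine the array. It
has \emph{optimal update} if each information element occurs in exactly one
element of each parity column. To rebuild an erased column we read a fixed
set of positions in the other columns. The \emph{rebuilding ratio} is the
fraction of the surviving elements that must be read, averaged over the $k$
information columns.

Our goal is the following theorem. It is the main result of \cite{TWB11},
together with the field size for $r=3$ from \cite{TWB13}.

\begin{thm}\label{thm:main}
Let $r\ge2$, $m\ge0$ and $k=m+1$. Over every sufficiently large finite
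field there is a systematic $(k+r,k)$ MDS array code with $r^m$ rows,
optimal update and rebuilding ratio $1/r$. For $r=2,3$, every finite field
with more than $r$ elements will do. No $(k+r,k)$ MDS array code has a
smaller ratio.
\end{thm}

The last assertion is the cut-set bound \cite{Dimakis}. We include the
standard proof.

\begin{lem}\label{lem:lower}
Rebuilding a column of a $(k+r,k)$ MDS array code requires reading at least
$1/r$ of the surviving elements.
\end{lem}
\begin{IEEEproof}
Choose $r$ surviving columns, and consider the codewords that vanish on the
other $k-1$ surviving columns. By the MDS property, the erased column takes
all $|\F|^p$ values on these codewords. So at least $p$ of the $rp$
elements in the chosen columns are read. Now average over all choices.
\end{IEEEproof}

\section{A $(k+r,k)$ MDS Array Code Construction}\label{sec:code}
The elements of the grid $[0,r-1]^k$ are called \emph{points}. The
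\emph{line} $L_j(x)$ through $x$ in \emph{direction} $j\in[1,k]$ consists
of the $r$ points that agree with $x$ outside coordinate $j$. The
\emph{color} of $x$ is $|x|=\res{x_1+\dots+x_k}$. Clearly,
\begin{equation}\label{eq:latin}
\text{every line has exactly one point of each color.}
\end{equation}
Hence there are $r^{k-1}$ lines in each direction and $r^{k-1}$ points of
each color.

\begin{cnstr}\label{cnstr:grid}
Information column $j\in[1,k]$ stores an element $a(L)\in\F$ for each line
$L$ in direction $j$. Parity column $s\in[0,r-1]$ stores, for each point
$x$ of color $s$, the element
\begin{equation}\label{eq:parity}
P(x)=\sum_{j=1}^{k}c_j(x)\,a(L_j(x)),
\end{equation}
where the coefficients $c_j(x)\in\F$ are nonzero.
\end{cnstr}

\begin{thm}\label{thm:rebuild}
For any nonzero coefficients, Construction \ref{cnstr:grid} has $r^{k-1}$
rows and optimal update, and each information column can be rebuilt by
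reading $1/r$ of the surviving elements.
\end{thm}
\begin{IEEEproof}
The number of rows and the update property follow from \eqref{eq:latin}.
If column $j$ is erased, read all the points and lines contained in the
hyperplane $H=\{x:x_j=0\}$. For $x\in H$, every line through $x$ other than
$L_j(x)$ lies in $H$, so \eqref{eq:parity} gives $a(L_j(x))$. Every line in
direction $j$ meets $H$, so this rebuilds the column.

If $k\ge2$, then $H$ is a grid of dimension $k-1$, and we have read exactly
$r^{k-2}$ elements of each surviving column. If $k=1$, we have read one of
the $r$ surviving elements.
\end{IEEEproof}

\begin{figure*}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c||l|l|}
\hline
direction 1 & direction 2 & direction 3 &
\multicolumn{1}{c|}{color 0} & \multicolumn{1}{c|}{color 1}\\
\hline
$a_{*00}$ & $a_{0*0}$ & $a_{00*}$ &
$P_{000}=a_{*00}+a_{0*0}+a_{00*}$ & $P_{001}=a_{*01}+a_{0*1}+a_{00*}$\\
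$a_{*01}$ & $a_{0*1}$ & $a_{01*}$ &
$P_{011}=a_{*11}+a_{0*1}+a_{01*}$ & $P_{010}=a_{*10}+a_{0*0}-a_{01*}$\\
\hline
$a_{*10}$ & $a_{1*0}$ & $a_{10*}$ &
$P_{101}=a_{*01}-a_{1*1}+a_{10*}$ & $P_{100}=a_{*00}-a_{1*0}-a_{10*}$\\
$a_{*11}$ & $a_{1*1}$ & $a_{11*}$ &
$P_{110}=a_{*10}+a_{1*0}+a_{11*}$ & $P_{111}=a_{*11}+a_{1*1}+a_{11*}$\\
\hline
\end{tabular}
\caption{A $(5,3)$ code over $\F_3$ on the edges and vertices of a cube.
A star marks the coordinate that varies along an edge.}
\label{fig:cube}
\end{figure*}

\begin{xmpl}
For $r=2$ and $k=3$, the information lies on the $12$ edges of a cube and
the parities on its $8$ vertices. Figure \ref{fig:cube} shows this code
with the coefficients of Construction \ref{cnstr:small} below. The first
column is rebuilt from the face $x_1=0$, which is the upper half of the
other four columns.
\end{xmpl}

We turn to the MDS property. Suppose that $r$ columns are erased. Let $J$
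be the set of erased directions and $S$ the set of surviving colors. These
sets have the same size $t\le r$, and we may assume that $t\ge1$. After
subtracting the surviving information from \eqref{eq:parity}, we know
\begin{equation}\label{eq:system}
\sum_{j\in J}c_j(x)\,a(L_j(x))\qquad\text{whenever } |x|\in S.
\end{equation}
Fixing the coordinates outside $J$ cuts the grid into $r^{k-t}$
\emph{subgrids} of dimension $t$, and splits \eqref{eq:system} into one
linear system for each. The matrix $M$ of such a system has a row for each
point of the subgrid with color in $S$, and a column for each line of the
subgrid. It is square, of order $tr^{t-1}\le r^r$. The code is MDS if all
these matrices are nonsingular.

\begin{thm}\label{thm:mds}
Let $c_j(x)=\theta^{\,j|x|}$. Every sufficiently large finite field
contains a $\theta\ne0$ for which Construction \ref{cnstr:grid} is MDS.
Moreover, the code is MDS for every $\theta$ of degree at least $kr^{r+1}$
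over the prime field.
\end{thm}
\begin{IEEEproof}
Regard $\det M$ as an integer polynomial in $\theta$. A nonzero term of its
expansion is a bijection that matches each point $x$ to a line through $x$,
say in direction $j(x)$. The term equals $\pm\theta^{\sum_x j(x)|x|}$.

Every such exponent is obtained by pairing the same two lists: the colors
in $S$ and the directions in $J$, each repeated $r^{t-1}$ times. If $s<s'$
and $j<j'$, then $js+j's'>js'+j's$. So among all pairings of these lists,
the sum is largest exactly when, for each $i$, the $i$-th smallest color is
always paired with the $i$-th smallest direction. This rule prescribes the
line of every point, and by \eqref{eq:latin} it is a bijection. Hence
$\det M$ has leading coefficient $\pm1$.

These finitely many polynomials are therefore nonzero over every field, and
their degrees are at most $r^r\cdot k(r-1)<kr^{r+1}$. Any $\theta\neq0$
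that is a root of none of them gives an MDS code, and both claims follow.
\end{IEEEproof}

\section{Finite Field Size for Two and Three Parities}\label{sec:field}
It remains to obtain the small fields in Theorem \ref{thm:main}. Only the
coefficients change, so Theorem \ref{thm:rebuild} still applies.

\begin{cnstr}\label{cnstr:small}
Let $r\in\{2,3\}$ and $|\F|>r$. Let $\theta$ be a primitive element of
$\F$, so that $1,\theta,\dots,\theta^{r-1}$ are distinct. In Construction
\ref{cnstr:grid}, take
\[
c_j(x)=\begin{cases}
\theta, & \text{if } x_j<\res{x_1+\dots+x_j},\\
1, & \text{otherwise.}
\end{cases}
\]
\end{cnstr}

\begin{thm}\label{thm:small}
Construction \ref{cnstr:small} is MDS.
\end{thm}
\begin{IEEEproof}
Suppose that the sums \eqref{eq:system} vanish on a subgrid. We show that
$a$ vanishes on its lines. For $t=1$ this is immediate from
\eqref{eq:latin}.

\textbf{Two directions.} Let $J=\{i,j\}$ with $i<j$, and let $S=\{s,s'\}$.
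The equations are
\[
c_i(x)\,a(L_i(x))=-c_j(x)\,a(L_j(x)),\qquad |x|\in S.
\]
They link each line of the plane to two different lines in the other
direction. As there are at most six lines, the links form a single cycle.
So if $a$ is nonzero on one line, it is nonzero on all. Assume this, and
multiply the $r$ equations of one color. Each line occurs exactly once, so
$\prod c_j(x)/\prod c_i(x)$ is the same for both colors.

On the $r$ points of color $s$, each of $x_i$ and $x_j$ takes every value
once. Within the plane $c_i$ depends only on $x_i$, so $\prod c_i(x)$ does
not depend on the color. On the other hand, at these points
$\res{x_1+\dots+x_j}=\res{s-g}$, where $g=x_{j+1}+\dots+x_k$ is fixed. Thus
$\prod c_j(x)=\theta^{\res{s-g}}$. This differs from
$\theta^{\res{s'-g}}$, a contradiction. For $r=2$ the proof is complete.

\textbf{Three directions.} Now $r=3$, all colors survive, and $J=\{h,i,j\}$
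with $h<i<j$. The quantities $c_h$, $c_i$, $b=a(L_j(x))$ and
$u=\res{x_1+\dots+x_{j-1}}$ do not depend on $x_j$, so we view them as
functions of $(x_h,x_i)$. Let $V$ be the space of all functions of the form
$c_h\,\alpha(x_i)+c_i\,\beta(x_h)$. In a plane with $x_j$ fixed, $u$
differs from the color by a constant modulo $3$. So, by the previous case,
a function in $V$ that is supported on a single value of $u$ is zero.

The equations in each of the planes $x_j=0,1,2$ show that $c_jb\in V$. In
these three planes the values of $c_j$ at $u=0,1,2$ are, respectively,
\[
(1,\theta,\theta),\qquad(1,\theta,1),\qquad(1,1,1).
\]
Subtracting the second function $c_jb$ from the first shows that $b=0$
where $u=2$. Subtracting the third from the second shows that $b=0$ where
$u=1$. The third function is $b$ itself, so $b=0$. The previous case,
applied in each of the three planes, now shows that $a$ vanishes in
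directions $h$ and $i$.
\end{IEEEproof}

Lemma \ref{lem:lower} and Theorems \ref{thm:rebuild}, \ref{thm:mds} and
\ref{thm:small} together prove Theorem \ref{thm:main}.

\section{Encoding and Decoding of the Codes}\label{sec:dec}
The proofs above are also algorithms. Computing a parity element, or
rebuilding an element of a single erased information column, is one use of
\eqref{eq:parity} and takes $O(k)$ field operations. If up to $r$ columns
are erased, $t$ of them information columns, we compute \eqref{eq:system}
for $t$ surviving colors and solve $r^{k-t}$ systems of order at most
$r^r$. The erased parities are then encoded again. For fixed $r$, the
number of field operations is linear in the size of the array.

\section{Concluding Remarks}\label{sec:end}
We have derived the theorem of Tamo, Wang and Bruck from the incidences
between the points and lines of a grid. We end with two observations and a
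question.

\emph{Recovering the zigzags:} Label a point $x$ by
$(x_2,\dots,x_k)\in\mathbb{Z}_r^m$, and give each line the label of its
point of color $0$. Let $e_1,\dots,e_m$ be the standard basis and $e_0=0$.
The line with label $v$ in direction $j$ meets color $s$ at the point with
label $v+se_{j-1}$. These are the permutations of \cite{TWB11}. The special
rule needed there for $e_0$ is our hyperplane $x_1=0$. It looks different
from the others only because the labels omit $x_1$.

\emph{The field for general $r$:} Two subgrids with the same $J$ differ by
a translation modulo $r$ that preserves colors. So in Theorem
\ref{thm:mds}, $\det M$ depends up to sign only on $J$ and $S$, and any
field with at least $\binom{k+r}{r}kr^{r+1}$ elements contains a suitable
$\theta$. The explicit choice of $\theta$ uses a much larger field. We make
no claim that either size is close to optimal.

\emph{Open problem:} For $r\ge4$, can Construction \ref{cnstr:grid} be made
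MDS over a field whose size depends only on $r$?

\begin{thebibliography}{10}

\bibitem{Dimakis}
A.~G. Dimakis, P.~B. Godfrey, Y.~Wu, M.~J. Wainwright, and K.~Ramchandran,
``Network coding for distributed storage systems,'' \emph{IEEE Trans. Inf.
Theory}, vol.~56, no.~9, pp. 4539--4551, 2010.

\bibitem{TWB11}
I.~Tamo, Z.~Wang, and J.~Bruck, ``MDS array codes with optimal
rebuilding,'' arXiv:1103.3737, 2011.

\bibitem{TWB13}
I.~Tamo, Z.~Wang, and J.~Bruck, ``Zigzag codes: MDS array codes with optimal
rebuilding,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~3,
pp. 1597--1616, 2013.

\bibitem{WTB16}
Z.~Wang, I.~Tamo, and J.~Bruck, ``Optimal rebuilding of multiple erasures in
MDS codes,'' arXiv:1603.01213, 2016.

\bibitem{Cadambe}
V.~R. Cadambe, C.~Huang, S.~A. Jafar, and J.~Li, ``Optimal repair of MDS
codes in distributed storage via subspace interference alignment,''
arXiv:1106.1250, 2011.

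\bibitem{LiTang}
J.~Li and X.~Tang, ``Optimal exact repair strategy for the parity nodes of
the $(k+2,k)$ zigzag code,'' arXiv:1503.05980, 2015.

\bibitem{ZKD}
W.~Zhang, H.~M. Kiah, and S.~H. Dau, ``Zigzag codes revisited: From optimal
rebuilding to small skip cost and small fields,'' arXiv:2509.23090, 2025.

\bibitem{YeBarg}
M.~Ye and A.~Barg, ``Explicit constructions of high-rate MDS array codes
with optimal repair bandwidth,'' arXiv:1604.00454, 2016.

\bibitem{SungGong}
C.~W. Sung and X.~Gong, ``A ZigZag-decodable code with the MDS property for
distributed storage systems,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory},
2013.

\bibitem{PDC}
D.~S. Papailiopoulos, A.~G. Dimakis, and V.~R. Cadambe, ``Repair optimal
erasure codes through Hadamard designs,'' arXiv:1106.1634, 2011.

\end{thebibliography}

\end{document}
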